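\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathfrak{sl}}
\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\title[Abelian principal subspaces]{Abelian principal subspaces and the Rogers-Ramanujan identities of type $A^{(1)}_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be a principal nilpotent element of $\mathfrak{sl}_n$.
We prove that the commuting currents of $e,e^2,\dots,e^{n-1}$ generate a subspace of the level $j$ vacuum module
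whose character is a Rogers-Ramanujan product of type $A^{(1)}_{n-1}$, namely
the character of a Lepowsky-Wilson vacuum space of level $jn+1$.
For $n=2$ this is the theorem of Feigin-Stoyanovsky.
A second family of nilpotent elements gives the levels $jn-1$.
The proof identifies the dual of the subspace with the homology of a Quot scheme,
and ends with a $q$-series identity of Huang-Lau-Ono.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Rogers-Ramanujan identities}
Write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$, $(q)_m=(q;q)_m$ and
$(a_1,\dots,a_s;q)_m=\prod_i(a_i;q)_m$.
The first Rogers-Ramanujan (RR, for short) identity is the case $j=1$ of the Andrews-Gordon identity
\begin{align}\label{AG}
\sum_{m_1\geq\dots\geq m_j\geq 0}\frac{q^{m_1^2+\dots+m_j^2}}{(q)_{m_1-m_2}\cdots(q)_{m_{j-1}-m_j}(q)_{m_j}}
=\frac{(q^{j+1},q^{j+2},q^{2j+3};q^{2j+3})_\infty}{(q)_\infty}.
\end{align}

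This series occurs twice in the representation theory of $A^{(1)}_1$.
By Lepowsky-Milne and Lepowsky-Wilson~\cite{LM,LW}, it is the character $\chi(\Omega_V)$ of the vacuum space,
for the principal Heisenberg subalgebra, of the standard module $V=V((j+1)\Lambda_0+j\Lambda_1)$ of level $2j+1$.
By Feigin-Stoyanovsky~\cite{FS}, it is also the character of the principal subspace
\begin{align*}
\CC[e\otimes t^{-1},e\otimes t^{-2},\dots]\,v\subseteq V(j\Lambda_0),
\end{align*}
where $e\in\SL_2$ is a root vector and $v$ is a highest weight vector.
The second space is a commutative algebra, whereas the first is a module over the non-commutative algebra of $Z$-operators.

\subsection{The problem in higher rank}
The series $\chi(\Omega_V)$ is an infinite product for every standard module, but $\Omega_V$ is hard to analyze once the rank exceeds one.
Tsuchioka~\cite{Tsu} found spanning sets of $Z$-monomials for $D^{(3)}_4$ at level 3.
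They are bases, because the Kanade-Russell conjecture modulo 9 has since been proved by Xia~\cite{Xia} and Mizuno~\cite{Miz}.
For $A^{(2)}_4$ at level 3, Tsuchioka was led to partitions that had already arisen from a commutative algebra~\cite{AvH}.
One may thus ask for commutative models of vacuum spaces in higher rank.

The principal subspaces studied so far are generated by root vectors, either of a maximal nilpotent subalgebra~\cite{FS,Geo}
or of an abelian nilradical~\cite{Pri}.
Their characters have fermionic formulas, but these do not give the RR products of type $A^{(1)}_{n-1}$ for general $n$.
Sum sides for those products were found by other means: in~\cite{ASW,War} for $n=3$, and in~\cite{HJO,HLO} for all $n$.
We know of no earlier principal subspace that realizes them.

\subsection{The main result}
We replace the root vectors by the centralizer of a principal nilpotent element.
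Put $\rho=\Lambda_0+\dots+\Lambda_{n-1}$ and let $k=jn\pm1$.
The weight $j\rho\pm\Lambda_0$ of $A^{(1)}_{n-1}$ has level $k$.
With $u=n+k$, the Lepowsky numerator formula reads
\begin{align}\label{prod}
\chi(\Omega_{V(j\rho\pm\Lambda_0)})=\frac{(q^u;q^u)_\infty^{n-1}}{(q)_\infty^{n-1}}
\prod_{s=1}^{n-1}(q^{(j+1)s},q^{u-(j+1)s};q^u)_\infty^{n-s}.
\end{align}

\begin{Thm}\label{main}
Let $n\geq 2$ and $j\geq 1$. Characters of subspaces are taken in the homogeneous grading.
\begin{enumerate}
\item Let $e\in\SL_n$ be a principal nilpotent matrix, and let $v$ be a highest weight vector of the standard module $V(j\Lambda_0)$
of type $A^{(1)}_{n-1}$. Then the character of
\begin{align*}
\CC[\,e^r\otimes t^{-m}\mid r,m\geq 1\,]\,v\subseteq V(j\Lambda_0)
\end{align*}
is $\chi(\Omega_{V(j\rho+\Lambda_0)})$.
\item Suppose $jn-1\geq 2$. Let $e\in\SL_{jn-1}$ be nilpotent of Jordan type $(n^{j-1},n-1)$, and let $v$ be a highest weight vector
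of the basic module of $\widehat{\SL}_{jn-1}$.
Then the character of $\CC[\,e^r\otimes t^{-m}\mid r,m\geq 1\,]\,v$ is the series $\chi(\Omega_{V(j\rho-\Lambda_0)})$ of type $A^{(1)}_{n-1}$.
\end{enumerate}
\end{Thm}

Both parts come from one construction.
Let $N>j\geq 1$, let $J\in\SL_N$ be a single nilpotent Jordan block, and put $e=J^j$.
Let $V$ be the basic module of $\widehat{\SL}_N$, with highest weight vector $v$, and define
\begin{align*}
P(N,j)=\CC[\,e^r\otimes t^{-m}\mid r,m\geq 1\,]\,v=\bigoplus_{c,w\geq0}P(N,j)_{c,w}.
\end{align*}
Here $e^r\otimes t^{-m}$ has \emph{charge} $r$ and \emph{degree} $m$, and $(c,w)$ records the total charge and the total degree.
Part (2) concerns $N=jn-1$.
Part (1) concerns $N=jn$: in this case $e$ is principal in the diagonal subalgebra $\SL_n\otimes 1_j$, whose affinization generates $V(j\Lambda_0)$ from $v$.

Put $R=\CC[x,y]$ and
\begin{align*}
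T=\{(i,l)\in\ZZ_{\geq0}^2\mid ji+l<N-j\},\qquad I=(x^iy^l\mid (i,l)\notin T)\subseteq R.
\end{align*}
Let $\Quot^c_d$ be the projective variety of length $c$ quotients of $R^d$ supported at the origin.
Let $\Quot^c_d(I)$ be the closed subvariety of quotients killed by $I$.
Homology has complex coefficients throughout.

\begin{Thm}\label{hom}
For $c,w\geq1$ and $d\geq cw$, we have $P(N,j)_{c,w}^{\ast}\cong H_{2(dc-w)}(\Quot^c_d(I))$.
\end{Thm}

For positive integers $\alpha,\beta$, put $\wt(i,l)=\alpha i+\beta l$ and
\begin{align*}
U_{\alpha,\beta}(s)=1_{s\geq0}-1_{s\geq\alpha}-1_{s\geq\beta}+1_{s\geq\alpha+\beta}.
\end{align*}
Call $(\alpha,\beta)$ \emph{adapted} to $T$ if $\alpha,\beta$ are coprime and $T=\{b\in\ZZ_{\geq0}^2\mid \wt b<\gamma\}$ for some $\gamma\leq\alpha\beta$.
For instance $(jN+1,N)$ is adapted, with $\gamma=N(N-j)$.

\begin{Thm}\label{fermi}
If $(\alpha,\beta)$ is adapted to $T$, then $\sum_{c,w}\dim P(N,j)_{c,w}\,z^cq^w$ equals
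\begin{align}\label{sum}
\sum_{\boldsymbol{m}}z^{\sum_bm_b}\,q^{\sum_{b,b'}U_{\alpha,\beta}(\wt b-\wt b')m_bm_{b'}}
\prod_{b\in T}\frac{(q)_{m_b-m_{b+(1,1)}}}{(q)_{m_b-m_{b+(1,0)}}(q)_{m_b-m_{b+(0,1)}}},
\end{align}
where $\boldsymbol{m}$ runs over the functions $\ZZ_{\geq0}^2\to\ZZ_{\geq0}$ that vanish outside $T$ and decrease weakly in each variable.
\end{Thm}

For $N=jn$ and $N=jn-1$, the series \eqref{sum} is the one that Huang-Jiang-Oblomkov~\cite{HJO} attached to the singularity $x^n=y^k$.
Its value at $z=1$ was determined by Huang-Lau-Ono~\cite{HLO}.
We use their theorem, and do not reprove it, to pass from Theorem \ref{fermi} to Theorem \ref{main}.
Theorems \ref{hom} and \ref{fermi} do not depend on it.

\begin{Ex}
For $(N,j)=(2j,j)$, the set $T$ is a single row and \eqref{sum} at $z=1$ is the left-hand side of \eqref{AG}.
For $(N,j)=(3,1)$, Corollary \ref{betti} with $(\alpha,\beta)=(1,1)$ gives the character
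\begin{align*}
\sum_{a,b\geq0}\frac{q^{a^2-ab+b^2}}{(q)_a}{2a\brack b}_q=\frac{1}{(q,q,q^3,q^4,q^6,q^6;q^7)_\infty}.
\end{align*}
Thus one of the $A_2$ identities of Andrews-Schilling-Warnaar~\cite{ASW} counts a principal subspace of the basic module of $\widehat{\SL}_3$.
\end{Ex}

The proof has two steps.
First, the matrix coefficients of $P(N,j)$ are iterated residues, and the same residues compute integrals over spaces of flagged modules.
This gives a surjection from the homology onto $P(N,j)^{\ast}$.
Second, the surjection is the restriction of a map that does not depend on $N$.
That map is injective by a dimension count for large $N$, where the currents satisfy no relations.

Several of the tools are borrowed.
Iterated residues on towers of Grassmannians appear in the work of B\'erczi-Szenes~\cite{BS}.
The argument with the diagonal in \S\ref{strata} is that of Ellingsrud-Str\o mme and King-Walter~\cite{ES,KW}.
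The computation in \S\ref{pffermi} parallels the paving of Quot schemes in~\cite{HJO}.
A finite-dimensional precedent for Theorem \ref{hom} is Ginzburg's description of the cohomology of affine Schubert varieties
by the centralizer of a principal nilpotent element~\cite{Gin}.

\subsection{An $ADE$ analog}
We were led to Theorem \ref{main} by the Urod homomorphisms~\cite{BFL,ACF}, which map principal $W$-algebras into integrable affine vertex algebras.
They exist in all simply laced types and suggest the following.

\begin{Conj}
Let $\mathfrak{g}$ be of type $D$ or $E$, and let $\mathfrak{a}$ be the centralizer of a principal nilpotent element.
Then $U(\mathfrak{a}\otimes t^{-1}\CC[t^{-1}])v\subseteq V(j\Lambda_0)$ has character $\chi(\Omega_{V(j\rho+\Lambda_0)})$,
where $\rho$ is the sum of the fundamental weights.
\end{Conj}

We do not prove this. Our argument uses the factorization \eqref{factor}, which is special to type $A$.

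\medskip
\noindent{\bf Organization of the paper.}
In \S\ref{vertex} we express $P(N,j)^{\ast}$ by residues.
In \S\ref{flags} we construct classes that span the homology of the Quot schemes.
We compare the two in \S\ref{proofs} and prove the three theorems there.

\section{The matrix coefficients}\label{vertex}
In this section we fix $c,w\geq1$ and $d\geq cw$.

\subsection{The residues}
Let $\nu=(\nu_g)_{g\geq0}$ be a sequence of non-negative integers with sum $|\nu|=c$.
Take variables $u_{g,p}$ for $1\leq p\leq\nu_g$, and put
\begin{align*}
Q_{\alpha,\beta}(\nu)=\sum_{g,g'}U_{\alpha,\beta}(g-g')\nu_g\nu_{g'},\qquad
K_\nu=\prod_g\frac{\prod_{p<p'}(u_{g,p}-u_{g,p'})^2}{\prod_{p,p'}(u_{g+j,p}-u_{g,p'})}.
\end{align*}
Note that $Q_{j,1}(\nu)=\sum_g(\nu_g^2-\nu_g\nu_{g+j})$.
We expand $K_\nu$ in the domain where $|u_{g,p}|\gg|u_{g',p'}|$ for $g>g'$.

Let $\mathcal{F}_\nu$ be the space of homogeneous polynomials of degree $w-Q_{j,1}(\nu)$ in the $u_{g,p}$
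that are symmetric in $u_{g,1},\dots,u_{g,\nu_g}$ for each $g$.
For $f\in\mathcal{F}_\nu$, define a function of $A\in t^{-d}\CC[t]$ by
\begin{align*}
D_{\nu,f}(A)=\Res\Big(fK_\nu\prod_{g,p}A(u_{g,p})\Big),
\end{align*}
where $\Res$ takes the coefficient of $\prod_{g,p}u_{g,p}^{-1}$.
This function does not depend on $N$.
Let $\mathcal{D}_L$ be the span of the $D_{\nu,f}$ for which $\nu_g=0$ whenever $g\geq L$.

\begin{Prop}\label{res}
We have $P(N,j)_{c,w}^{\ast}\cong\mathcal{D}_{N-j}$.
\end{Prop}

\begin{proof}
Put $L=N-j$. Index the matrix units by $0,\dots,N-1$, so that $e=\sum_{g<L}E_{g,g+j}$.
Since $E_{g',g'+j}E_{g,g+j}=0$ for $g'\geq g$, we have
\begin{align}\label{factor}
\exp\Big(\sum_{r\geq1}\frac{(-1)^{r-1}}{r}A^re^r\Big)=1+Ae=\exp(AE_{L-1,L-1+j})\cdots\exp(AE_{0,j}).
\end{align}
The cocycle of $\widehat{\SL}_N$ vanishes on loops of strictly upper triangular matrices.
By the Baker-Campbell-Hausdorff formula, the two outer expressions in \eqref{factor} therefore act in the same way on $V$.
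Let $\Theta(A)$ be the component of charge $c$ and degree $w$ of the image of $v$.
Charge makes sense on all of $V$: up to a shift it is the eigenvalue of $\mathrm{diag}(0,-1,\dots,1-N)/j$.
We compute the span of the functions $\tau(\Theta(A))$, for $\tau\in V_{c,w}^{\ast}$, in two ways.

First use the left-hand side of \eqref{factor}.
The operators $e^r\otimes t^m$ commute, and they kill $v$ when $m\geq0$.
Hence $\Theta(A)$ is the $(c,w)$-component of
\begin{align*}
\exp\Big(\sum_{r,m\geq1}\frac{(-1)^{r-1}}{r}I_{r,m}(A)\,e^r\otimes t^{-m}\Big)v,\qquad I_{r,m}(A)=\Res_t\,t^{m-1}A^r.
\end{align*}
Only $r\leq c$ and $m\leq w$ contribute.
At the point $A=t^w$, the derivative of $I_{r,m}$ in the direction $t^{-s}$ is $r\delta_{s,m+w(r-1)}$.
The numbers $m+w(r-1)$ are distinct and lie between $1$ and $d$, so these $I_{r,m}$ are algebraically independent.
Thus $\tau(\Theta(A))$ vanishes identically if and only if $\tau$ kills every monomial of charge $c$ and degree $w$ in the $e^r\otimes t^{-m}$, applied to $v$.
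So the span is isomorphic to $P(N,j)_{c,w}^{\ast}$.

Now use the right-hand side.
The root $\alpha_g$ of $E_{g,g+j}$ satisfies $(\alpha_g,\alpha_{g'})=2\delta_{g,g'}-\delta_{|g-g'|,j}$.
The element $AE_{g,g+j}$ acts as $\Res_uA(u)X_g(u)$, where $X_g(u)=\sum_i(E_{g,g+j}\otimes t^i)u^{-i-1}$.
In the Frenkel-Kac realization~\cite[Chapter 14]{Kac}, the product of the $X_g(u_{g,p})$, with larger $g$ on the left, sends $v$ to
\begin{align*}
\pm K_\nu\exp\Big(\sum_{g,p}\sum_{m\geq1}\frac{u_{g,p}^m}{m}\,\alpha_g\otimes t^{-m}\Big)\,e^{\sum_g\nu_g\alpha_g}.
\end{align*}
The lattice vector here has degree $Q_{j,1}(\nu)$.
The roots $\alpha_0,\dots,\alpha_{L-1}$ are linearly independent.
So different $\nu$ give different weight spaces, and the coefficients of the exponential in degree $w-Q_{j,1}(\nu)$ span $\mathcal{F}_\nu$.
Hence the span is $\mathcal{D}_L$.
\end{proof}

\subsection{The absence of relations for large $N$}
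Let $S=\CC[a_{r,m}\mid r,m\geq1]$ be the polynomial ring in which $a_{r,m}$ has bidegree $(r,m)$.

\begin{Lem}\label{free}
If $N\geq jw(c+1)$, then $\dim P(N,j)_{c,w}=\dim S_{c,w}$.
\end{Lem}

\begin{proof}
For any nilpotent $e'\in\SL_N$, the substitution $a_{r,m}\mapsto (e')^r\otimes t^{-m}$ gives a linear map from $S_{c,w}$ to the degree $w$ part of $V$.
Its rank is constant on conjugacy classes and can only drop under specialization.
The matrix $e$ has a Jordan block of size at least $w(c+1)$.
Its orbit closure thus contains a matrix $e'$ with $w$ blocks of size $c+1$ and all other blocks of size one.
It is enough to show that the map is injective for $e'$.

This $e'$ is principal in a diagonally embedded $\SL_{c+1}$, whose affinization generates $V(w\Lambda_0)$ from $v$.
The kernel of the map from the universal vacuum module onto $V(w\Lambda_0)$ is generated by $(E_\theta\otimes t^{-1})^{w+1}v$,
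where $\theta$ is the highest root. Hence it is zero in degree $w$.
Since $e',\dots,(e')^c$ are linearly independent, the Poincar\'e-Birkhoff-Witt theorem finishes the proof.
\end{proof}

\section{Flags of modules}\label{flags}
In this section we fix $d\geq c\geq1$ and arbitrary positive integers $\alpha,\beta$, and we write $Q=Q_{\alpha,\beta}$.
Give $x$ and $y$ the weights $\alpha$ and $\beta$.
Let $I_g\subseteq R$ be the ideal spanned by the monomials of weight at least $g$.

\subsection{The towers}\label{towers}
Let $|\nu|=c$.
Consider tuples $(M,F^\bullet,X,Y,\iota)$ up to isomorphism, where
\begin{enumerate}
\item $M=F^0\supseteq F^1\supseteq\cdots$ is a $c$-dimensional filtered space with $\dim F^g/F^{g+1}=\nu_g$,
\item $X,Y\in\End M$ satisfy $XF^g\subseteq F^{g+\alpha}$ and $YF^g\subseteq F^{g+\beta}$, and need not commute,
\item $\iota:\CC^d\to M$ satisfies $\iota(\CC^d)+XM+YM=M$, that is, its image generates $M$.
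\end{enumerate}
Their moduli space $\mathcal{T}_\nu$ is a tower of Grassmann bundles.
To see this, put $M_g=M/F^{g+1}$, with $M_g=0$ for $g<0$.
The tuple modulo $F^{g+1}$ is given by the surjection
\begin{align*}
(\iota,X,Y):\CC^d\oplus M_{g-\alpha}\oplus M_{g-\beta}\to M_g.
\end{align*}
The source of this map, and its composite with $M_g\to M_{g-1}$, depend only on the tuple modulo $F^g$.
Let $\mathcal{K}_g$ be the kernel of the composite.
Extending the tuple from $M_{g-1}$ to $M_g$ amounts to choosing a $\nu_g$-dimensional quotient $\mathcal{V}_g=F^g/F^{g+1}$ of $\mathcal{K}_g$.
In the Grothendieck group we have
\begin{align}\label{kernel}
\mathcal{K}_g=\CC^d+\sum_{g'\leq g-\alpha}\mathcal{V}_{g'}+\sum_{g'\leq g-\beta}\mathcal{V}_{g'}-\sum_{g'<g}\mathcal{V}_{g'}.
\end{align}
So $\mathcal{T}_\nu$ is smooth and projective.
We identify the Chern roots of $\mathcal{V}_g$ with $u_{g,1},\dots,u_{g,\nu_g}$.

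The commutator $[X,Y]$ is a section of the bundle $\mathcal{E}$ of endomorphisms that raise the filtration by $\alpha+\beta$. We have
\begin{align}\label{obstruction}
\mathcal{E}=\sum_{g'\leq g-\alpha-\beta}\Hom(\mathcal{V}_{g'},\mathcal{V}_g),\qquad
\dim\mathcal{T}_\nu-\operatorname{rank}\mathcal{E}=dc-Q(\nu).
\end{align}
The zero scheme $Z_\nu$ of this section maps properly to $\Quot^c_d$ by forgetting the filtration.
It carries the localized top Chern class of $\mathcal{E}$~\cite[\S14.1]{Ful}.
For a polynomial $f$ in the Chern classes of the $\mathcal{V}_g$, let
\begin{align*}
[\nu,f]\in H_\ast(\Quot^c_d)
\end{align*}
be the image of the cap product of $f$ with this class.
If $f$ is homogeneous of degree $w-Q(\nu)$, then $[\nu,f]$ has degree $2(dc-w)$.

\subsection{The strata}\label{strata}
Let $S_\nu\subseteq\Quot^c_d$ be the set of quotients $M$ with $\dim I_gM/I_{g+1}M=\nu_g$ for all $g$.
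Finitely many of these sets are non-empty.
Write $\nu'\succeq\nu$ if $\sum_{h<g}\nu'_h\geq\sum_{h<g}\nu_h$ for all $g$.
Since $\dim M/I_gM$ is upper semicontinuous, $\bigcup_{\nu'\succeq\nu}S_{\nu'}$ is closed.

Every point of $Z_\nu$ satisfies $F^g\supseteq I_gM$.
Therefore $Z_\nu$ maps into $\bigcup_{\nu'\succeq\nu}S_{\nu'}$, and over $S_\nu$ we must have $F^g=I_gM$.
The preimage $Z_\nu^\circ$ of $S_\nu$ is open in $Z_\nu$.
The map $Z_\nu^\circ\to S_\nu$ is proper and bijective, hence a homeomorphism.
Let $G_\nu\subseteq Z_\nu^\circ$ be the locus of graded quotients of $R^d$, where the generators of $R^d$ have weight zero.
It is compact, because graded quotients with Hilbert function $\nu$ form a closed subset of a product of Grassmannians.

\begin{Prop}\label{smooth}
Suppose that $S_\nu$ is not empty.
\begin{enumerate}
\item The section $[X,Y]$ is transverse to the zero section along $Z_\nu^\circ$.
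Thus $Z_\nu^\circ$ is smooth of dimension $dc-Q(\nu)$.
\item $G_\nu$ is a smooth projective variety and a deformation retract of $Z_\nu^\circ$.
\item $H^\ast(G_\nu)$ is generated by the Chern classes of the $\mathcal{V}_g$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use the following remark twice.

\smallskip
($\ast$) If $M,M'\in G_\nu$, then every $R$-linear map $M'\to M$ of negative degree is zero, because $M'$ is generated in degree zero.
\smallskip

Let $s\in\CC^\times$ act on $\mathcal{T}_\nu$ by $(X,Y,\iota)\mapsto(s^{-\alpha}X,s^{-\beta}Y,\iota)$.
This preserves $Z_\nu^\circ$.
Choose a splitting of $F^\bullet$ and conjugate by $s^g$ on the $g$-th summand.
One sees that, as $s\to0$, a point $M\in Z_\nu^\circ$ tends to $\bigoplus_gI_gM/I_{g+1}M\in G_\nu$.
So the action contracts $Z_\nu^\circ$ onto its fixed locus $G_\nu$.

Transversality is an open and invariant condition, so it suffices to check it at $M\in G_\nu$.
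Let subscripts denote degrees. We must show that
\begin{align*}
\End(M)_{\alpha+m}\oplus\End(M)_{\beta+m}\to\End(M)_{\alpha+\beta+m},\quad(\dot X,\dot Y)\mapsto[\dot X,Y]+[X,\dot Y]
\end{align*}
is onto for all $m\geq0$.
Under the trace pairing, the annihilator of the image consists of the endomorphisms of degree $-(\alpha+\beta+m)$ that commute with $X$ and $Y$.
These vanish by ($\ast$). This proves (1) and (2).
Taking the weight zero part of the tangent space, we also find that $G_\nu$ has pure dimension
\begin{align}\label{dimG}
d\nu_0+\sum_g\nu_g(\nu_{g+\alpha}+\nu_{g+\beta}-\nu_g-\nu_{g+\alpha+\beta}).
\end{align}

For (3), consider the complex of vector bundles on $G_\nu\times G_\nu$ whose fiber at $(M,M')$ is
\begin{align*}
\Hom(M,M')_0\to\Hom(\CC^d,F^0M'/F^1M')\oplus\Hom(M,M')_\alpha\oplus\Hom(M,M')_\beta\to\Hom(M,M')_{\alpha+\beta}.
\end{align*}
Here $\Hom$ means linear maps, and the differentials are
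\begin{align*}
\xi\mapsto(\xi\iota,\;\xi X-X'\xi,\;\xi Y-Y'\xi),\qquad(\kappa,B,C)\mapsto BY-Y'B-CX+X'C.
\end{align*}
The first is injective because $\iota$ generates $M$.
The second is surjective by the trace pairing and ($\ast$).
So the middle cohomology is a vector bundle $\mathcal{W}$, and its rank is \eqref{dimG}.

The triple $(\iota',0,0)$ defines a section of $\mathcal{W}$.
It vanishes exactly when there is a graded $R$-linear map $\xi$ with $\xi\iota=\iota'$.
Such a map is onto, hence an isomorphism.
So the zero set is the diagonal, which has the expected codimension.
It follows that $c_{\mathrm{top}}(\mathcal{W})$ is a combination of the components of the diagonal with positive coefficients.
Therefore
\begin{align*}
\eta\mapsto \mathrm{pr}_{2\ast}(c_{\mathrm{top}}(\mathcal{W})\cdot\mathrm{pr}_1^\ast\eta)
\end{align*}
is an automorphism of the vector space $H^\ast(G_\nu)$.
On the other hand, $c_{\mathrm{top}}(\mathcal{W})$ is a polynomial in the Chern classes of the $\mathcal{V}_g$ pulled back from the two factors.
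So the image of this map lies in the subring generated by those classes.
\end{proof}

\subsection{The homology}
For $L\geq1$, the variety $\Quot^c_d(I_L)$ is the union of the $S_\nu$ such that $\nu_g=0$ for all $g\geq L$.
We say that such a $\nu$ is \emph{supported below $L$}.

\begin{Cor}\label{betti}
The map $H_\ast(\Quot^c_d(I_L))\to H_\ast(\Quot^c_d)$ is injective.
Its image is spanned by the classes $[\nu,f]$ with $\nu$ supported below $L$.
Moreover,
\begin{align*}
\sum_wq^w\dim H_{2(dc-w)}(\Quot^c_d(I_L))=\sum_{\nu}q^{Q(\nu)}\sum_iq^i\dim H^{2i}(G_\nu),
\end{align*}
where $\nu$ runs over the sequences supported below $L$ with $|\nu|=c$.
\end{Cor}

\begin{proof}
If $\nu$ is supported below $L$, then so is every $\nu'\succeq\nu$.
We can thus list the non-empty strata so that those supported below $L$ come first, and so that $\nu'$ precedes $\nu$ whenever $\nu'\succ\nu$.
The union of every initial segment of the list is closed.

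By Proposition \ref{smooth} and Poincar\'e duality, the Borel-Moore homology of $S_\nu$ vanishes in odd degrees,
and in degree $2(dc-w)$ it is $H^{2(w-Q(\nu))}(G_\nu)$.
So the long exact sequences for the initial segments break into short exact sequences.
This gives the injectivity and the formula.

If $\nu$ is supported below $L$, then $Z_\nu$ maps into $\Quot^c_d(I_L)$, so $[\nu,f]$ lies in the image.
If in addition $S_\nu\neq\emptyset$, then $[\nu,f]$ comes from the initial segment that ends with $S_\nu$.
By transversality, it restricts to $f\cap[S_\nu]$ on the open stratum.
By Proposition \ref{smooth}(3), these restrictions span the Borel-Moore homology of $S_\nu$.
Induction along the list proves the spanning statement.
\end{proof}

\section{Proofs of the theorems}\label{proofs}
\subsection{A proof of Theorem \ref{hom}}
Take $(\alpha,\beta)=(j,1)$, so that $I=I_{N-j}$, and put $H=H_{2(dc-w)}(\Quot^c_d)$.
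Let $\mu_1,\dots,\mu_c$ be the Chern roots of the tautological bundle with fiber $M$.
To $\eta\in H$ we attach the function
\begin{align*}
\Phi(\eta)(A)=\int_\eta\varphi(\mu_1)\cdots\varphi(\mu_c),\qquad A=t^{-d}\varphi(t)\in t^{-d}\CC[t].
\end{align*}
The linear map $\Phi$ does not depend on $N$.

\begin{Lem}\label{compare}
For $f\in\mathcal{F}_\nu$, we have $\Phi([\nu,f])=\pm D_{\nu,f}/\prod_g\nu_g!$.
\end{Lem}

\begin{proof}
By the projection formula, $\Phi([\nu,f])(A)$ is the integral of $c_{\mathrm{top}}(\mathcal{E})f\prod_{g,p}\varphi(u_{g,p})$ over $\mathcal{T}_\nu$.
Recall the pushforward along the bundle of rank $r$ quotients of a vector bundle with Chern roots $\kappa_i$.
It sends a symmetric polynomial $\psi$ in the Chern roots $u_1,\dots,u_r$ of the quotient to
\begin{align*}
\pm\frac{1}{r!}\Res\frac{\psi\prod_{p<p'}(u_p-u_{p'})^2}{\prod_{p,i}(u_p-\kappa_i)},
\end{align*}
where the fraction is expanded at $u_p=\infty$.
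We apply this down the tower, starting from the largest $g$.
Since $\beta=1$, \eqref{kernel} becomes $\mathcal{K}_g=\CC^d+\sum_{g'\leq g-j}\mathcal{V}_{g'}$.
So the total denominator is
\begin{align*}
\prod_{g,p}u_{g,p}^d\cdot\prod_{g'\leq g-j}\prod_{p,p'}(u_{g,p}-u_{g',p'}).
\end{align*}
By \eqref{obstruction}, $c_{\mathrm{top}}(\mathcal{E})$ cancels exactly the factors with $g'<g-j$.
What remains is $fK_\nu\prod_{g,p}A(u_{g,p})$, expanded as in \S\ref{vertex}.
\end{proof}

\begin{Lem}\label{inj}
The map $\Phi$ is injective.
\end{Lem}

\begin{proof}
The Betti numbers of the punctual Quot schemes are known (see~\cite[\S3]{NY}):
\begin{align*}
\sum_{c,i\geq0}z^cs^i\dim H_{2i}(\Quot^c_d)=\prod_{r\geq1}\prod_{m=1}^d\frac{1}{1-z^rs^{dr-m}}.
\end{align*}
As $d\geq w$, this gives $\dim H=\dim S_{c,w}$.
By Lemma \ref{compare}, $\Phi(H)$ contains $\mathcal{D}_L$ for every $L$.
By Proposition \ref{res} and Lemma \ref{free}, we have $\dim\mathcal{D}_L=\dim S_{c,w}$ for large $L$.
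\end{proof}

By Corollary \ref{betti}, $H_{2(dc-w)}(\Quot^c_d(I))$ is the subspace of $H$ spanned by the $[\nu,f]$
with $\nu$ supported below $N-j$ and $f\in\mathcal{F}_\nu$.
By Lemmas \ref{compare} and \ref{inj}, $\Phi$ maps this subspace isomorphically onto $\mathcal{D}_{N-j}$.
Proposition \ref{res} now gives Theorem \ref{hom}.

\subsection{A proof of Theorem \ref{fermi}}\label{pffermi}
We apply Corollary \ref{betti} again, this time with adapted weights $(\alpha,\beta)$ and $L=\gamma$.
Then $I_\gamma=I$.
Distinct elements of $T$ have distinct weights, because $\alpha,\beta$ are coprime and $\gamma\leq\alpha\beta$.

A graded quotient of $(R/I)^d$ is therefore a family of subspaces $W_{i,l}\subseteq\CC^d$, the kernels at the monomials $x^iy^l$.
The family increases in each index, and $W_{i,l}=\CC^d$ outside $T$.
Let $m_b$ be the codimension of $W_b$.
Then $\nu_{\wt b}=m_b$ for $b\in T$, all other $\nu_g$ vanish, and $Q_{\alpha,\beta}(\nu)$ is the exponent of $q$ in \eqref{sum}.

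To build such a family, first choose the flag $W_{0,0}\subseteq W_{0,1}\subseteq\cdots$.
Then, for $i=0,1,\dots$ and for decreasing $l$, choose $W_{i+1,l}$ between $W_{i,l}$ and $W_{i+1,l+1}$.
This exhibits $G_\nu$ as a tower of Grassmann bundles, with Poincar\'e polynomial
\begin{align*}
\frac{(q)_d}{(q)_{d-m_{0,0}}\prod_l(q)_{m_{0,l}-m_{0,l+1}}}
\prod_{i,l\geq0}\frac{(q)_{m_{i,l}-m_{i+1,l+1}}}{(q)_{m_{i,l}-m_{i+1,l}}(q)_{m_{i+1,l}-m_{i+1,l+1}}}.
\end{align*}
This is $(q)_d/(q)_{d-m_{0,0}}$ times the product over $T$ in \eqref{sum}.
For fixed $c$ there are finitely many $\boldsymbol{m}$, and $(q)_d/(q)_{d-m_{0,0}}\to1$ as $d\to\infty$.
So Theorem \ref{fermi} follows from Theorem \ref{hom}.

\subsection{A proof of Theorem \ref{main}}
Let $n,k\geq2$ be coprime and put $u=n+k$.
The map $(i,l)\mapsto nk-(i+1)k-(l+1)n$ is a bijection from
\begin{align*}
T_{n,k}=\{(i,l)\in\ZZ_{\geq0}^2\mid(i+1)k+(l+1)n<nk\}
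\end{align*}
onto the set of gaps of the numerical semigroup generated by $n$ and $k$.
With the summation variables indexed by $T_{n,k}$ in place of the gaps, the conjecture of~\cite{HJO}, proved in~\cite{HLO}, is the following.

\begin{Thm}[{\cite{HLO}}]\label{HLO}
For $T=T_{n,k}$, $(\alpha,\beta)=(k,n)$ and $z=1$, the series \eqref{sum} equals
\begin{align*}
\prod_{m\geq1,\;u\nmid m}(1-q^m)^{1-\min\{n,k,\delta(m)\}},
\end{align*}
where $\delta(m)$ is the distance from $nm$ to $u\ZZ$.
\end{Thm}

Let $(k,N)$ be $(jn+1,jn)$ or $(jn-1,jn-1)$. We first check that $T_{n,k}=T$.
If $k=jn+1$, the inequality defining $T_{n,k}$ is
\begin{align*}
n\big((i+1)j+l-jn\big)+(i+1)<0,
\end{align*}
which holds exactly when $(i+1)j+l<jn$. If $k=jn-1$, it is
\begin{align*}
n\big((i+1)j+l-jn+2\big)-(i+1)<0,
\end{align*}
which holds exactly when $(i+1)j+l<jn-1$.
In both cases this is the condition $ji+l<N-j$.
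Hence $(k,n)$ is adapted to $T$, with $\gamma=nk-n-k$.
By Theorem \ref{fermi}, the character of $P(N,j)$ is the product in Theorem \ref{HLO}.

It remains to compare that product with \eqref{prod}.
If $u$ divides $m$, the factor $1-q^m$ has exponent zero in both.
Otherwise, since $(j+1)n\equiv\mp1\pmod u$, the congruence $m\equiv\pm(j+1)s\pmod u$ is equivalent to $s\equiv\pm nm\pmod u$.
As $u\geq2n-1$, the only possible solution with $1\leq s\leq n-1$ is $s=\delta(m)$, and it occurs for just one choice of sign.
So the exponent of $1-q^m$ in \eqref{prod} is
\begin{align*}
1-n+\max\{n-\delta(m),0\}=1-\min\{n,\delta(m)\}.
\end{align*}
Finally, $k\geq n-1$ gives $\delta(m)\leq\lfloor u/2\rfloor\leq k$, so this is the exponent in Theorem \ref{HLO}.
This proves Theorem \ref{main}.

\begin{thebibliography}{ASW}
\bibitem[ACF]{ACF} T.~Arakawa, T.~Creutzig and B.~Feigin, \emph{Urod algebras and translation of W-algebras}, arXiv:2010.02427.
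\bibitem[ASW]{ASW} G.~E.~Andrews, A.~Schilling and S.~O.~Warnaar, \emph{An $A_2$ Bailey lemma and Rogers-Ramanujan-type identities}, J. Amer. Math. Soc. 12 (1999).
\bibitem[AvH]{AvH} G.~E.~Andrews, J.~van Ekeren and R.~Heluani, \emph{The singular support of the Ising model}, arXiv:2005.10769.
\bibitem[BFL]{BFL} M.~Bershtein, B.~Feigin and A.~Litvinov, \emph{Coupling of two conformal field theories and Nakajima-Yoshioka blow-up equations}, Lett. Math. Phys. 106 (2016).
\bibitem[BS]{BS} G.~B\'erczi and A.~Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012).
\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb{P}^2$}, J. Reine Angew. Math. 441 (1993).
\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
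\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[Geo]{Geo} G.~Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra 112 (1996).
\bibitem[Gin]{Gin} V.~Ginzburg, \emph{Perverse sheaves on a loop group and Langlands' duality}, arXiv:alg-geom/9511007.
\bibitem[HJO]{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.
\bibitem[HLO]{HLO} Y.~Huang, K.~Lau and K.~Ono, \emph{Rogers-Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.
\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KW]{KW} A.~D.~King and C.~H.~Walter, \emph{On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. 461 (1995).
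\bibitem[LM]{LM} J.~Lepowsky and S.~Milne, \emph{Lie algebraic approaches to classical partition identities}, Adv. Math. 29 (1978).
\bibitem[LW]{LW} J.~Lepowsky and R.~L.~Wilson, \emph{The structure of standard modules, I, II}, Invent. Math. 77 (1984) and 79 (1985).
\bibitem[Miz]{Miz} Y.~Mizuno, \emph{The three Kanade-Russell identities modulo nine}, arXiv:2609.09653.
\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.
\bibitem[Pri]{Pri} M.~Primc, \emph{Vertex operator construction of standard modules for $A^{(1)}_n$}, Pacific J. Math. 162 (1994).
\bibitem[Tsu]{Tsu} S.~Tsuchioka, \emph{A vertex operator reformulation of the Kanade-Russell conjecture modulo 9}, arXiv preprint, 2022.
\bibitem[War]{War} S.~O.~Warnaar, \emph{The $A_2$ Andrews-Gordon identities and cylindric partitions}, Trans. Amer. Math. Soc. Ser. B 10 (2023).
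\bibitem[Xia]{Xia} E.~X.~W.~Xia, \emph{The modulo 9 Kanade-Russell identities and their Nahm-sum duals}, arXiv:2609.08816.
\end{thebibliography}

\end{document}
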